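\documentclass[10pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\pt{\partial}
\def\bpt{\bar\partial}
\def\ddb{i\partial\bar\partial}
\def\ve{\varepsilon}
\def\pp{\mathbb{P}}
\def\oo{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\tr{\mathrm{Tr}\,}

\begin{document}

\title{\textbf{Anomaly Flow and Collapse of the Dilaton}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fei and Picard bounded the dilaton from above along the Anomaly flow and from below along its T-dual. We study the opposite bounds. In every dimension $n\geq4$ we construct a solution of the Anomaly flow on a projective Calabi-Yau manifold, in the balanced class of a K\"ahler metric, whose dilaton reaches zero in finite time. For the dual flow on threefolds we prove a sharp reverse estimate in integral form. It implies that, in such a class, only conformally K\"ahler solutions exist for all time.
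\end{abstract}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n\geq3$ with a nowhere vanishing holomorphic $n$-form $\Omega$, and put $\mu=i^{n^2}\Omega\wedge\bar\Omega$. The \emph{dilaton} of a Hermitian metric $\omega$ is the function $\|\Omega\|_\omega$ defined by $\mu=\|\Omega\|^2_\omega\,\omega^n/n!$. We are concerned with the Anomaly flow with zero slope of Phong-Picard-Zhang \cite{PPZ1,PPZ2}, also called the Type IIB flow,
\begin{equation}\label{af}
\pt_t\left(\|\Omega\|_\omega\omega^{n-1}\right)=\ddb\,\omega^{n-2},
\end{equation}
and with the dual Anomaly flow of Fei-Picard \cite{FP},
\begin{equation}\label{daf}
\pt_t\left(\|\Omega\|_\omega\omega^{n-1}\right)=-\ddb\Big(\|\Omega\|_\omega^{\frac{2(n-2)}{n-1}}\omega^{n-2}\Big).
\end{equation}
Initial metrics are always conformally balanced, meaning that $\|\Omega\|_{\omega_0}\omega_0^{n-1}$ is closed. Both flows preserve the Bott-Chern class of this form, the \emph{balanced class}. We say that the class has \emph{K\"ahler type} if it equals $[\chi^{n-1}]$ for a K\"ahler metric $\chi$. By Yau's theorem \cite{Y} we may then take $\chi$ Ricci-flat, so the class contains a stationary point of both flows.

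The main estimate of \cite{FP} (Theorem 1.1 there) is
\begin{equation}\label{fp}
\|\Omega\|_{\omega_t}\leq\sup_X\|\Omega\|_{\omega_0}\ \text{ along (\ref{af})},\qquad
\|\Omega\|_{\omega_t}\geq\inf_X\|\Omega\|_{\omega_0}\ \text{ along (\ref{daf})}.
\end{equation}
For the Anomaly flow, the missing lower bound is the one needed to continue the solution. The extension criteria of Fei-Phong-Picard-Zhang \cite{FPPZ} and Suan \cite{Su} assume it, either directly or through an upper bound on the metric. It can fail on non-K\"ahler manifolds \cite{PPZ3}. On K\"ahler manifolds it holds, and the flow converges, when the initial metric is conformally K\"ahler \cite{PPZ2} or close to a Ricci-flat K\"ahler metric \cite{BV}. One would therefore hope for a two-sided estimate and long-time existence throughout a class of K\"ahler type. Picard \cite{Pi} asks, more generally, whether an auxiliary pluriclosed metric can prevent finite-time singularities.

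Our main result shows that all of this fails for $n\geq4$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{thm}\label{main}
There is a number $\beta\in(2,4)$ with the following property. For every $n\geq4$ there are a projective Calabi-Yau $n$-fold $(X,\Omega)$ and a smooth conformally balanced metric $\omega_0$, with balanced class of K\"ahler type, such that the Anomaly flow (\ref{af}) has finite maximal existence time $T$ and
\[
\inf_X\|\Omega\|_{\omega_t}\asymp(T-t)^{\frac{4-\beta}{n-2}}.
\]
For $n=4$, such initial metrics exist in every balanced class of $X$.
\end{thm}

To our knowledge these are the first finite-time singularities of (\ref{af}) on a compact K\"ahler manifold. We construct an asymptotically conical shrinking solution and then graft it into $X$. The second step is modeled on the theorems of Stolarski \cite{St} for the Ricci flow and of Lee-Zhao \cite{LZ} for the mean curvature flow. Here we must also preserve the balanced class, and we do not have a self-adjoint linearization.

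On threefolds we obtain positive complements to (\ref{fp}).

\begin{thm}\label{three}
Let $(X,\Omega)$ be a compact Calabi-Yau threefold, not necessarily K\"ahler, with $\int_X\mu=1$.
\smallskip\par\noindent
(a) Let $\omega_t$ solve (\ref{af}) on $[0,\infty)$ in the class $[\chi^2]$, where $\chi$ is K\"ahler Ricci-flat. If $\|\Omega\|_{\omega_t}$ has a uniform positive lower bound, then $\|\Omega\|_{\omega_t}\omega_t^2\to\chi^2$ in $L^1$.
\smallskip\par\noindent
(b) Let $\omega_t$ solve (\ref{daf}) on $[0,T)$, where $T\leq\infty$. Then
\[
\int_X\log\|\Omega\|_{\omega_t}\,\mu\leq\int_X\log\|\Omega\|_{\omega_0}\,\mu-\frac32\log\Big(1-\frac tT\Big),
\]
and equality is attained on quotients of $SL(2,\mathbb C)$. If the balanced class has K\"ahler type, a solution on $[0,\infty)$ exists if and only if $\omega_0$ is conformally K\"ahler.
\end{thm}

We do not decide whether the dilaton can collapse along (\ref{af}) on a K\"ahler threefold.

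Section \ref{s2} rewrites the flow as a quadratic equation and reduces it to one space variable on a model fourfold. Section \ref{s3} produces the shrinking solution. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{three} in Section \ref{s5}.

\section{Evolution Equations and a Model Fourfold}\label{s2}

\subsection{The flow as a quadratic equation}

A real $(n-1,n-1)$-form $\Psi$ determines a Hermitian tensor $h^{j\bar k}$ by $i\,dz^j\wedge d\bar z^k\wedge\Psi=h^{j\bar k}\mu$. Let $\Lambda_\Psi$ be contraction with $h$, so that $\Psi=\Lambda_\Psi\mu$, and put $B(\Psi)=\frac12\Lambda_\Psi\Psi$. Since contractions commute,
\begin{equation}\label{quad}
B(\Psi+\Phi)=B(\Psi)+\Lambda_\Psi\Phi+B(\Phi).
\end{equation}
Every positive $\Psi$ equals $\|\Omega\|_\omega\omega^{n-1}/(n-1)!$ for a unique metric $\omega$. Then $h$ is the inverse of the metric $\eta=\|\Omega\|_\omega\omega$ used by Fei-Phong \cite{FPh}. In coordinates with $\Omega=dz^1\wedge\dots\wedge dz^n$,
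\begin{equation}\label{det}
\det h=\|\Omega\|_\omega^{2-n},\qquad B(\Psi)=\frac{\omega^{n-2}}{(n-2)!}.
\end{equation}
After a constant rescaling of time, (\ref{af}) thus becomes
\begin{equation}\label{flow}
\pt_t\Psi=\ddb B(\Psi).
\end{equation}

For positive $\Psi$ and $\Lambda=\Lambda_\Psi$, define a real operator on forms by
\[
\LL_\Psi=i\left(\Lambda\pt\bpt+\pt\bpt\Lambda-\pt\Lambda\bpt+\bpt\Lambda\pt\right).
\]
When $h$ is constant, the K\"ahler identities give $\LL_\Psi=-(\pt\pt^*+\pt^*\pt)$. Hence in general $\LL_\Psi$ has the scalar principal part $\Delta=h^{j\bar k}\pt_j\pt_{\bar k}$. Moreover
\begin{equation}\label{gauge}
\ddb\,\LL_\Psi W=\ddb\left(\Lambda_\Psi\,\ddb W\right).
\end{equation}

\subsection{The fourfold}

Let $Z=\pp^1\times\pp^1$. Let $Y$ be the total space of $\oo(-1,-1)^{\oplus2}\to Z$, with the standard fiber norm $|v|$, and identify $Z$ with the zero section. The determinant of this bundle is $K_Z$, so $Y$ has a holomorphic volume form $\Omega_Y$, homogeneous of degree $2$ in $v$.

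Compactify $Y$ to a $\pp^2$-bundle $\bar Y$ by adding a divisor $D_\infty$. Then $K_{\bar Y}=-3D_\infty$, and $\oo(D_\infty)$ is globally generated and trivial on $Z$. A general member of $|6D_\infty|$ is therefore smooth and disjoint from $Z$. Let $X$ be the double cover of $\bar Y$ branched along it. This is a projective fourfold with trivial canonical bundle. A tubular neighborhood of $Z$ is simply connected and so lifts to $X$. We fix one lift.

Near $Z$ we have $\Omega=f\Omega_Y$, and we may assume $f|_Z=1$. Define $g$ by $g(v)^2=2\int_0^1sf(sv)\,ds$ and $g|_Z=1$. The map $v\mapsto g(v)v$ is biholomorphic near $Z$, and it pulls $\Omega_Y$ back to $(1+\frac12v\cdot\pt_v)(g^2)\,\Omega_Y=\Omega$. After a dilation and a constant rescaling of $\Omega$, we may therefore regard $N=\{|v|<3\}\subset Y$ as an open subset of $X$ on which $\Omega=\Omega_Y$.

\subsection{Reduction to one variable}

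The complement $Y\setminus Z$ is the $\mathbb C^*$-bundle of $\oo(-1,-1,-1)$ over $\pp^1\times Z$. Put $x=|v|^4$. Then $\ddb\log x=\gamma_1+\gamma_2+\gamma_3$, where the $\gamma_i$ are multiples of the Fubini-Study forms and $\gamma_2,\gamma_3$ come from $Z$. Let $\gamma_0=i\pt\log x\wedge\bpt\log x$. We normalize $\Omega_Y$ so that $\mu=x\,\gamma_0\gamma_1\gamma_2\gamma_3$.

Given functions $p_1,p_2,p_3$ of $x$, set $P=p_1+p_2+p_3$ and
\[
\Gamma[p]=\sum_i\Big(\int_0^xp_i(s)\frac{ds}s\Big)\gamma_j\gamma_k,\qquad
\Psi[p]=\ddb\,\Gamma[p]=P\gamma_1\gamma_2\gamma_3+\sum_ixp_i'\,\gamma_0\gamma_j\gamma_k,
\]
where $\{i,j,k\}=\{1,2,3\}$. If $P$ and the $p_i'$ are positive, then so is $\Psi[p]$, and
\begin{equation}\label{eta}
\eta=\frac xP\gamma_0+\sum_i\frac{\gamma_i}{p_i'},\qquad \det h=Pp_1'p_2'p_3'.
\end{equation}
Furthermore $B(\Psi[p])=\sum_i(Pp_i'\,\gamma_j\gamma_k+xp_j'p_k'\,\gamma_0\gamma_i)$. For any function $c(x)$, the form $xc'\gamma_0+c\sum\gamma_i$ is closed. Modulo closed forms, $B(\Psi[p])$ is therefore
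\[
\sum_i\Big(Pp_i'-\int p_i'(p_j'+p_k')\,dx\Big)\gamma_j\gamma_k.
\]
Applying $x\pt_x$ to the coefficients, we find that $\Psi[p]$ solves (\ref{flow}) provided that
\begin{equation}\label{pde}
\pt_tp_i=x\left(Pp_i''+(p_i')^2\right).
\end{equation}

From now on $p_3=p_2$. Suppose that $p_1/\rho$ and $p_2/\rho^2$ are smooth positive functions of $\rho=|v|^2$ up to $\rho=0$. Since $\rho^2\gamma_1$ is smooth on $Y$, so are $\Gamma[p]$ and $\Psi[p]$. Near $Z$, (\ref{eta}) shows that $\eta$ is comparable to the K\"ahler metric $\ddb\rho+\gamma_2+\gamma_3$. Hence $\Psi[p]$ is positive along $Z$ as well.

\section{A Shrinking Solution}\label{s3}

\begin{thm}\label{shrinker}
For some $\beta\in(2,4)$, equation (\ref{pde}) has a solution
\[
p_i(x,t)=|t|^{\beta-1}\bar p_i(x/|t|^\beta),\qquad t<0,
\]
such that $\Gamma^*_t=\Gamma[p(\cdot,t)]$ is smooth and $\Psi^*_t=\Psi[p(\cdot,t)]$ is positive on $Y$. On $\{x>0\}$ it extends smoothly to $t=0$, with $p_i(x,0)=c_ix^{1-1/\beta}$ and $c_i>0$.
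\end{thm}

\subsection{The profile equations}

Put $a_i=\bar p_i/x$ and $u_i=\bar p_i'$ for $i=1,2$, and let
\[
H=a_1+2a_2,\quad S=u_1+2u_2,\quad A=a_1-a_2,\quad V=u_1-u_2.
\]
Introduce a variable $z$ by $\dot x=P=xH$, where a dot denotes $d/dz$. Then (\ref{pde}) becomes
\begin{equation}\label{ode}
\dot a_i=H(u_i-a_i),\qquad \dot u_i=\beta u_i-u_i^2-(\beta-1)a_i.
\end{equation}
We let $\beta$ range over $[2,\frac92]$. The ratios $r_i=a_i/u_i$ satisfy
\begin{equation}\label{r}
\dot r_i=H(1-r_i)+a_i+r_i\big((\beta-1)r_i-\beta\big).
\end{equation}
Set
\[
R=r_1+2r_2,\quad\theta=R-4,\quad\delta=r_1-r_2,\quad G=x\exp\Big(-\frac{\beta-1}3\int_0^zR\Big).
\]
Since $r_1^2+2r_2^2=\frac13R^2+\frac23\delta^2$, equation (\ref{r}) gives
\begin{equation}\label{theta}
\frac d{dz}(G\theta)=\frac G3\left((\beta-4)R+2(\beta-1)\delta^2\right).
\end{equation}

We first describe the solutions which start at $Z$. For $\ve\in[0,1]$ put $\ell_1=z$ and $\ell_2=z+\ve$.

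\begin{lem}\label{local}
There are $z_0,C>0$ and solutions of (\ref{ode}) on $(0,z_0]$, depending continuously on $(\ve,\beta)\in[0,1]\times[2,\frac92]$, of the form
\begin{equation}\label{volt}
u_i=\frac1{\ell_i}+w_i,\quad P=z\ell_2^2\,e^{\int_0^z(w_1+2w_2)},\quad x=\int_0^zP,\quad a_i=\frac1x\int_0^zu_iP,
\end{equation}
with $|w_i|\leq Cz/\ell_i$. If $\ve=0$ then $u_1=u_2$, and if $\ve=1$ then $a_2=u_2=1$. If $\ve>0$, the profile is smooth and positive across $Z$.
\end{lem}

\begin{proof}
For bounded continuous $w$, the formulas (\ref{volt}) give $\dot P=SP$. Hence $P=xH$, and the first equation in (\ref{ode}) holds. The second holds if
\[
w_i=\ell_i^{-2}\int_0^z\ell_i^2\left(\beta u_i-(\beta-1)a_i-w_i^2\right).
\]
Suppose $\|w\|_\infty\leq K$ and $Kz_0\leq1$. Then $P\asymp z\ell_2^2$, $x\asymp z^2\ell_2^2$ and $|a_i|\leq C/\ell_i+K$. The right side is thus at most $Cz/\ell_i+C_Kz$ in absolute value. A variation $w'$ of $w$ changes $\log P$ by $O(z\|w'\|_\infty)$, and so changes $a_i$ by $O(\|w'\|_\infty)$. For $K$ large and $z_0$ small the right side is therefore a contraction, uniformly in the parameters.

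Continuity in the parameters follows from uniqueness and dominated convergence. The contraction preserves the condition $w_1=w_2$ when $\ve=0$, and the condition $u_2=1$ when $\ve=1$. For $\ve>0$ it also acts on holomorphic functions on a small disc, so $w$ is analytic at $0$. Then $\rho=\sqrt x$ is an analytic coordinate there, and $\bar p_1/\rho$ and $\bar p_2/\rho^2$ are analytic and positive.
\end{proof}

Decrease $z_0$ so that $\frac12\leq\ell_iu_i\leq2$ and $u_1>1$ on $(0,z_0]$. On this interval the $r_i$ are uniformly bounded and $H\asymp1/z$. Next we describe the solutions with a conical end.

\begin{lem}\label{center}
For small $H_1>0$ there are $C^1$ functions $\bar r_i(a_1,a_2,\beta)$ on $\{a_i\geq0,\ H\leq H_1\}$ with
\[
\Big|\bar r_i-\frac\beta{\beta-1}\Big|\leq CH,\qquad|\bar r_1-\bar r_2|\leq C|A|,
\]
such that $\mathcal M=\{a_i>0,\ H\leq H_1,\ r_i=\bar r_i\}$ is forward invariant. Along an orbit in $\mathcal M$ we have $-\dot H\asymp H^2$, and $\log(a_1/a_2)$ changes by at most a uniformly bounded factor. Moreover $x\to\infty$, the functions $x^{1/\beta}a_i$ have positive limits, and $(x\pt_x)^ka_i=O(x^{-1/\beta})$ for all $k$.
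\end{lem}

\begin{proof}
The linearization of (\ref{ode}) at the origin has eigenvalues $0,0,\beta,\beta$. For each $m\geq2$, the center manifold theorem with parameters \cite{Va} gives a locally invariant $C^m$ graph $u_i=U_i(a,\beta)=(1-1/\beta)a_i+O(|a|^2)$. Since there are no stable directions, the graph contains every forward orbit that stays near the origin.

The same theorem applies in the invariant planes $\{a_i=u_i=0\}$ and $\{A=V=0\}$, where it produces orbits with $H>0$ that decrease to the origin. These orbits lie on the graph. Hence, in the closed quadrant, $U_i=0$ when $a_i=0$, and $U_1=U_2$ when $a_1=a_2$. So $\bar r_i=a_i/U_i$ has the stated properties.

On $\mathcal M$ we have $x\pt_x\log a_i=1/\bar r_i-1=-1/\beta+O(H)$. This gives the invariance, the estimate for $\dot H$, and the limits. The function $y=\log(a_1/a_2)$ satisfies $|\dot y|\leq CH^2|y|$, and $\int H^2dz\leq C$. Finally, the derivative bounds follow by differentiating $x\pt_xa_i=U_i-a_i$, because the tail of the orbit lies on a $C^m$ graph for every $m$.
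\end{proof}

\subsection{Shooting}

Fix $H_1<1$, smaller than all values of $H$ on $(0,z_0]$, such that $|\bar r_i-\beta/(\beta-1)|\leq\frac1{100}$. In particular $\frac65<\bar r_i<3$. Extend $\bar r_i$ to $H>H_1$ so that it is constant along rays. Fix $M>3$, larger than the $r_i$ on $(0,z_0]$, and so large that (\ref{r}) is positive whenever $r_i=M$, $a_i\geq0$ and $H\leq\sup_{\ve,\beta}H(z_0)$.

Let $\ve<1$. Each $u_i$ is strictly decreasing for small $z$; when $\ve>0$, note that $\dot u_2(0)=\ve^{-1}-\ve^{-2}$. As $a_i$ is an average of $u_i$, we have $r_i>1$ initially. Let $z_*$ be the first time at which $H=H_1$ or some $r_i\in\{1,M\}$. Before $z_*$ we have $0<u_i<a_i$, and the $a_i$ decrease. Define
\[
J_i(\ve,\beta)=(r_i-\bar r_i)\big|_{z=z_*}.
\]

\begin{lem}\label{stop}
The time $z_*$ is bounded, and $z_*,J_1,J_2$ are continuous, on $[0,1)\times[2,\frac92]$. We have $J_1+2J_2<0$ for $\beta=2$, and $J_1+2J_2>0$ for $\beta=\frac92$. For $\ve$ close to $1$ we have $J_2<0$.
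\end{lem}

\begin{proof}
For each $i$ we can write (\ref{ode}) as
\begin{equation}\label{lin}
\frac d{dz}\begin{pmatrix}a_i-1\\u_i-1\end{pmatrix}=\begin{pmatrix}-H&H\\1-\beta&\beta-1-u_i\end{pmatrix}\begin{pmatrix}a_i-1\\u_i-1\end{pmatrix}.
\end{equation}
In particular this vector never vanishes.

Suppose $z_*$ is infinite or unbounded. Then there are longer and longer intervals on which the bounded monotone functions $a_i$ vary less and less. After translation, a subsequence of the solutions converges to an equilibrium with $H\geq H_1$. There $a_j=u_j\in\{0,1\}$, so $H\in\{1,2,3\}$ and $a_i=1$ for some $i$. Normalizing the vector in (\ref{lin}), we obtain a nonzero solution of the limiting linear system whose first component is never smaller than its second. The limiting matrix has determinant $H$ and trace $\beta-2-H$, and $(\beta-2-H)^2<4H$. Its nonzero solutions rotate, which is a contradiction.

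If $r_i(z_*)=1$, then $0\geq\dot r_i=a_i-1$, and equality is excluded by (\ref{lin}). So the crossing is transversal and $u_i(z_*)<1$, which forces $z_*\geq c(1-\ve)$. The face $r_i=M$ is crossed transversally by the choice of $M$. So is the face $H=H_1$, unless $r_1=r_2=1$, a case already covered. Continuity follows.

For $\beta=\frac92$, (\ref{theta}) gives $R>4$, while $\bar r_1+2\bar r_2\leq\frac{27}7+\frac3{100}<4$. For $\beta=2$ we have $\dot r_i=(r_i-H)(r_i-2)+a_i-H$. The integrating factor $xe^{-\int r_i}$ vanishes at $z=0$, so $r_i\leq2$. Then
\[
\frac d{dz}(x\theta)=x\big(r_1(r_1-2)+2r_2(r_2-2)\big)\leq0,
\]
and $R\leq4<\bar r_1+2\bar r_2$.

Finally, if $z_*\leq z_0$ then $r_2(z_*)=1$. Otherwise Lemma \ref{local}, (\ref{lin}) and the bound on $z_*$ show that $r_2(z_*)\to1$ as $\ve\to1$, uniformly in $\beta$.
\end{proof}

On the remaining side of the parameter rectangle, the sign is decided at second order in $\ve$. This is where the unequal multiplicities of $p_1$ and $p_2$ matter.

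\begin{lem}\label{key}
If $\ve>0$ is small enough and $J_1+2J_2=0$, then $J_2>0$.
\end{lem}

\begin{proof}
It suffices to consider a convergent sequence of parameters with $\ve\to0$ and $J_1+2J_2=0$. At $\ve=0$ we have $J_1=J_2$, so the limiting solution has $J_1=J_2=0$ and enters $\mathcal M$. On $\mathcal M$ the function $G$ decays exponentially, so (\ref{theta}) gives
\begin{equation}\label{int}
\int_0^\infty G\left((\beta-4)R+2(\beta-1)\delta^2\right)dz=0.
\end{equation}
Since $\delta=0$ in the limit, $\beta\to4$. The limiting solution is the Ricci-flat cone $u_i=1/z$, $a_i=4/(3z)$.

Far along the sequence, $H(z_*)=H_1$. For $z>z_*$, we \emph{replace} the solution by the orbit in $\mathcal M$ with the same values $a_i(z_*)$. Then $H$ and $A$ are continuous at $z_*$. So is $R$, because $J_1+2J_2=0$. Hence (\ref{int}) holds for this broken solution. We shall compute the jump of $V$. Put
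\[
\kappa=\frac{\ve(1+z)}{z+\ve},\qquad\text{so that }\ve\leq\kappa\leq1.
\]

\emph{Step 1: first-order bounds.} The formulas (\ref{volt}) hold up to $z_*$, with $w$ uniformly bounded. The function $m=z\ell_2V$ satisfies $m(0)=\ve$ and
\[
\dot m=(\beta-w_1-w_2)m-(\beta-1)z\ell_2A.
\]
From $A=x^{-1}\int_0^zVP$ we get $z\ell_2|A|\leq C\sup_{(0,z]}|m|$. Gronwall's inequality gives $m=\ve(1+O(z))$ on $(0,z_*]$. Note also that $\delta=(A-r_2V)/u_1$. Using Lemma \ref{center} beyond $z_*$, we obtain on all of $(0,\infty)$
\begin{equation}\label{first}
H\asymp1/z,\qquad|V|+|A|\leq C\kappa/z,\qquad|\delta|\leq C\kappa.
\end{equation}

\emph{Step 2: second-order bounds.} We have $G\asymp z^2\ell_2^2$ for $z\leq z_*$, and $\dot G\leq-G$ for $z>z_*$. Thus (\ref{int}) and (\ref{first}) give $|\beta-4|\leq C\ve^2$. Integrating (\ref{theta}) from $0$ when $z\leq z_*$, and from $\infty$ when $z>z_*$, gives $|\theta|\leq C\kappa^2$. Put $\zeta=4/H$, so that $\zeta\asymp z$. The identity $H=\frac13RS+\frac23\delta V$ now yields
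\[
S=\frac3\zeta+O(\kappa^2/z),\qquad\dot\zeta=4\Big(1-\frac SH\Big)=1+O(\kappa^2).
\]
In particular $\zeta\to z$ locally uniformly. Since $u_1+u_2=\frac23S+\frac13V$, for $z\neq z_*$ we get
\begin{equation}\label{VA}
\dot A=\frac4\zeta(V-A),\qquad\dot V=\Big(4-\frac2\zeta\Big)V-3A-\frac{V^2}3+O\Big(\kappa^3\frac{1+z}{z^2}\Big).
\end{equation}

\emph{Step 3: the jump.} Let $\phi(\zeta)=e^{-4\zeta}\zeta^4(3-4\zeta)$ and $\psi(\zeta)=e^{-4\zeta}\zeta^4(3\zeta-\frac32)$. They solve the adjoint system
\[
\phi'+\Big(4-\frac2\zeta\Big)\phi+\frac4\zeta\psi=0,\qquad\psi'-3\phi-\frac4\zeta\psi=0.
\]
The function $I=\phi(\zeta)V+\psi(\zeta)A$ vanishes at $0$ and at $\infty$. For $z\neq z_*$ it satisfies
\[
\dot I=-\tfrac13\phi(\zeta)V^2+O(e^{-cz}z^2\kappa^3).
\]
Integration gives
\begin{equation}\label{jump}
\phi(4/H_1)\big(V(z_*^-)-V(z_*^+)\big)=-\frac13\int_0^\infty\phi(\zeta)V^2dz+O(\ve^3|\log\ve|).
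\end{equation}
Here $\phi(4/H_1)<0$ and $|\phi(\zeta)|V^2\leq C\ve^2e^{-cz}$. So the jump is $O(\ve^2)$.

Consequently every subsequential limit of $(V,A)/\ve$ solves the linear part of (\ref{VA}), with $\zeta=z$, on all of $(0,\infty)$. By Step 1 such a limit is $O(z^{-2})$ at $0$, and its first component is asymptotic to $z^{-2}$. One solution with these properties is
\[
V_0=\frac1{z^2}-\frac2z,\qquad A_0=\frac2{z^2}-\frac8{3z}.
\]
It is the only one, since the Wronskian of two solutions is a multiple of $z^{-6}e^{4z}$. By dominated convergence,
\[
\ve^{-2}\int_0^\infty\phi(\zeta)V^2dz\longrightarrow\int_0^\infty e^{-4z}(3-4z)(1-2z)^2dz=\frac14.
\]
So (\ref{jump}) gives $V(z_*^-)>V(z_*^+)$ for small $\ve$. As $V=a_1/r_1-a_2/r_2$, this rules out $J_2\leq0\leq J_1$. Hence $J_2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shrinker}]
Take $\ve_0>0$ small and $\ve_1<1$ close to $1$. On $[\ve_0,\ve_1]\times[2,\frac92]$ consider the functions
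\[
J_1+2J_2\qquad\text{and}\qquad J_2+K(\tfrac12-\ve)|J_1+2J_2|.
\]
By Lemmas \ref{stop} and \ref{key}, the first has opposite signs on the sides $\beta=2,\frac92$. For large $K$, the second has opposite signs on the sides $\ve=\ve_0,\ve_1$. The Poincar\'e-Miranda theorem gives an interior point with $J_1=J_2=0$.

There $r_i(z_*)\notin\{1,M\}$, so $H(z_*)=H_1$ and the solution enters $\mathcal M$. Since $r_1(0)=2$ and $r_2(0)=1$, identity (\ref{int}) forces $\beta<4$. Lemma \ref{local} gives smoothness at $Z$. By Lemma \ref{center}, $p_i(\cdot,t)\to c_ix^{1-1/\beta}$ in $C^\infty_{\rm loc}(x>0)$ as $t\to0$. The time derivatives then converge by (\ref{pde}).
\end{proof}

\section{Finite-Time Singularities}\label{s4}

\subsection{An approximate solution}

Fix a closed positive $(3,3)$-form $\Psi_b$ on the fourfold $X$. We modify it near $Z$, in the spirit of Fu-Li-Yau \cite{FLY}.

\begin{lem}\label{approx}
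For some $\tau_0>0$ there are closed positive forms $\bar\Psi_t$, smooth on $(X\times[-\tau_0,0])\setminus(Z\times\{0\})$, with the following properties. They equal $\Psi^*_t$ on a fixed neighborhood of $Z$, they lie in $[\Psi_b]$ for $t<0$, and
\[
\pt_t\bar\Psi=\ddb\left(B(\bar\Psi)-E\right),
\]
where $E$ is smooth on $X\times[-\tau_0,0]$ and vanishes near $Z$ and at $t=0$.
\end{lem}

\begin{proof}
The surface $Z$ is covered by three affine sets and $|v|^2$ is plurisubharmonic. So $N$ is covered by three Stein sets, and $H^{1,4}(N)=H^{2,3}(N)=0$. Since $H^6(N,\mathbb R)=0$, we have $\Psi_b=d(\alpha+\bar\alpha)$ on $N$, with $\alpha=\alpha^{1,4}+\alpha^{2,3}$. Subtracting an exact form removes $\alpha^{1,4}$. After that, $\alpha^{2,3}$ is $\bpt$-closed and hence $\bpt$-exact. Thus $\Psi_b=\ddb\Gamma_b$ on $N$, with $\Gamma_b$ real. Subtracting the pullback of the top-degree form $\Gamma_b|_Z$, we may assume that $\Gamma_b|_Z=0$.

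Let $\xi(v)$ be a cutoff equal to $1$ for $|v|\leq1$ and supported in $|v|<2$. Given small $k,\lambda>0$, choose functions $0<q_i\leq kx^{1/8}$ with $q_i'>0$, equal to $p_i(x,0)$ near $x=0$ and to $kx^{1/8}$ for $|v|\geq\lambda$. On $X\setminus Z$ set
\[
\Gamma=\xi(v)\Gamma[q]-\xi(v/\lambda)\Gamma_b,\qquad\bar\Psi_0=\Psi_b+\ddb\Gamma.
\]
We check positivity region by region.
\begin{itemize}
\item Outside $\{|v|<1\}$ we have $\bar\Psi_0=\Psi_b+O(k)$, uniformly in $\lambda$. Fix $k$ so that this is positive.
\item For $2\lambda\leq|v|\leq1$ the form is $\Psi_b+\Psi[q]$, and for $|v|\leq\lambda$ it is $\Psi[q]$.
\item Pull the annulus $\lambda\leq|v|\leq2\lambda$ back by $v\mapsto\lambda v$. Then $\Psi[q]$ becomes $k\lambda^{1/2}$ times a fixed positive form. The other terms are $O(\lambda)$, because $\Gamma_b|_Z=0$.
\end{itemize}
So $\bar\Psi_0>0$ for small $\lambda$.

Let $\xi_*$ be a cutoff equal to $1$ near $Z$ and supported where $\bar\Psi_0=\Psi_0^*$. Put
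\[
B_t=\xi_*B(\Psi^*_t)+(1-\xi_*)B(\bar\Psi_0),\qquad\bar\Psi_t=\bar\Psi_0-\ddb\int_t^0B_s\,ds,
\]
and $E_t=B(\bar\Psi_t)-B_t$. Only the claim about the class needs proof. This class is constant for $t<0$. The form $\Gamma+\xi_*(\Gamma_t^*-\Gamma_0^*)$ is smooth on $X$, so
\[
\Psi_t'=\bar\Psi_0+\ddb\big(\xi_*(\Gamma_t^*-\Gamma_0^*)\big)\in[\Psi_b].
\]
We have $p_i(x,t)\leq Cx^{1/2}$ for $x,|t|\leq1$. Hence $\Gamma_t^*\to\Gamma_0^*$ smoothly away from $Z$. The difference $\Psi_t'-\bar\Psi_t$ vanishes near $Z$ and therefore tends to zero on $X$. So the de Rham classes agree, and the $\pt\bpt$-lemma finishes the proof.
\end{proof}

\subsection{The linearized equation}

On $Y$ we measure forms with the metric $\eta_t$ of $\Psi^*_t$, and we use the weight
\[
\varrho=(|t|^\beta+x)^{1/(2\beta)}.
\]
The dilation $\sigma_\lambda(v,t)=(\lambda^{\beta/2}v,\lambda^2t)$ multiplies $\varrho$ by $\lambda$ and $\eta$ by $\lambda^2$. The rescaling $W\mapsto\lambda^{-4}\sigma_\lambda^*W$ of $(2,2)$-forms preserves pointwise norms, and $\pt_t-\LL_{\Psi^*}$ is homogeneous of degree $-2$.

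The set $\{\varrho=1,\ t\leq0\}$ is compact, and $\Psi^*$ is smooth near it. On backward parabolic cylinders of radius $c\varrho$, rescaled to unit size, the operator is therefore uniformly parabolic with uniformly smooth coefficients. Likewise, (\ref{eta}) gives
\begin{equation}\label{size}
|\mu|=\det h\asymp\varrho^{2\beta-8}.
\end{equation}

We use the local $L^p$ and Schauder estimates for systems with scalar principal part \cite{LSU}. Solutions with measurable sources are understood in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$. If $(\pt_t-\LL_{\Psi^*})W=F$, then
\begin{equation}\label{sub}
(\pt_t-\Delta)|W|^2\leq C\varrho^{-2}|W|^2+2|F||W|.
\end{equation}
Also $|(\pt_t-\Delta)\varrho^k|\leq C_k\varrho^{k-2}$. On a compact interval of negative times, the maximum principle therefore holds for functions of polynomial growth. By exhaustion, the Cauchy problem is uniquely solvable in that class, and initial data and sources of size $O(\varrho^k)$ give solutions of size $O(\varrho^k)$.

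The next lemma uses the Lyapunov-Perron method. Finitely many parameters in the initial data are enough to make the solution decay at the singularity.

\begin{lem}\label{model}
There are $\nu\in(2,3)$ and a finite-dimensional space $\mathcal E$ of smooth compactly supported real $(2,2)$-forms on $Y$ with the following property. If $|F|\leq\varrho^{\nu-2}$ on $Y\times[-1,0)$, then $(\pt_t-\LL_{\Psi^*})W=F$ has a solution, depending linearly on $F$, with
\[
W(-1)\in\mathcal E,\qquad|W|\leq C\varrho^{\nu-2}\min(\varrho^2,1).
\]
\end{lem}

\begin{proof}
Let $\mathcal B$ be the completion of the smooth compactly supported forms in the norm $\sup_Y\varrho^{-3}|W|$, taken at $t=-1$. Define $\mathcal S:\mathcal B\to\mathcal B$ by solving the homogeneous equation up to $t=-\frac14$ and then rescaling with $\lambda=\frac12$.

For initial data of norm at most $1$, (\ref{sub}) gives $(\pt_t-\Delta)(|W|^2-\varrho^6)\leq C\varrho^4$. Hence $|W|^2\leq\varrho^6+C\varrho^4$ on $[-1,-\frac14]$. It follows that $|\mathcal SW|\leq(\frac18+o(1))\varrho^3$ at spatial infinity, uniformly in the data. On compact sets $\mathcal S$ is smoothing. So $\mathcal S$ is the sum of a compact operator and an operator of norm at most $\frac18+o(1)$, and its essential spectral radius is at most $\frac18$.

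Choose $\nu\in(2,3)$ so that the circle of radius $2^{-\nu}$ misses the spectrum. The spectral projection $\Pi$ for the exterior of this circle is real and has finite rank. By density, we can choose $\mathcal E$ so that $\Pi$ maps it isomorphically onto the range of $\Pi$.

Let $W_j\in\mathcal B$ be the rescaling of $W(-4^{-j})$. Then $W_{j+1}=\mathcal SW_j+f_j$, where $f_j$ depends only on $F$ and $\|f_j\|\leq C2^{-\nu j}$. Define $W_0\in\mathcal E$ by $\Pi W_0=-\sum_{k\geq0}\mathcal S^{-k-1}\Pi f_k$. Then
\[
W_j=\mathcal S^j(1-\Pi)W_0+\sum_{k<j}\mathcal S^{j-k-1}(1-\Pi)f_k-\sum_{k\geq j}\mathcal S^{j-k-1}\Pi f_k,
\]
so $\|W_j\|\leq C2^{-\nu j}$. Thus $|W|\leq C|t|^{(\nu-3)/2}\varrho^3$. For each $K$, this gives $|W|\leq C_K\varrho^\nu$ in the region $\varrho^2\leq2K|t|$.

In the region $\varrho^2\geq2K|t|$, the function $b=\varrho^{2\nu}+Kt\varrho^{2\nu-2}$ satisfies
\[
\tfrac12\varrho^{2\nu}\leq b\leq\varrho^{2\nu},\qquad(\pt_t-\Delta-C\varrho^{-2})b\geq(K-C')\varrho^{2\nu-2},
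\]
with $C'$ independent of $K$. Also $2|F||W|\leq\varrho^{-2}|W|^2+\varrho^{2\nu-2}$. Take $K=C'+1$. Then (\ref{sub}) and the maximum principle give $|W|^2\leq Cb$ in this region. So $|W|\leq C\varrho^\nu$ everywhere.

Finally, $W(-1)$ has fixed compact support. Comparing $|W|^2$ with $C_1e^{C_2t}\varrho^{2\nu-4}$ on $\{x\geq1\}$ gives $|W|\leq C\varrho^{\nu-2}$ there.
\end{proof}

On $X$ we use the metric of $\bar\Psi_t$, and we extend $\varrho$ so that $\varrho\asymp1$ away from $Z$. For forms on $X\times[-\tau,0)$, let $\|W\|_{k,s}$ be the supremum, over the cylinders above intersected with $\{t\geq-\tau\}$, of $\varrho^{-s}$ times the rescaled parabolic $C^{k+1/2}$ norm.

\begin{lem}\label{inverse}
For small $\tau$, the operator $\pt_t-\LL_{\bar\Psi}$ on $X\times[-\tau,0)$ has a linear right inverse $\mathcal G$ with $\|\mathcal GF\|_{2,\nu}\leq C\|F\|_{0,\nu-2}$, where $C$ is independent of $\tau$.
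\end{lem}

\begin{proof}
Fix neighborhoods $N_1\Subset N_2\Subset N_3$ of $Z$ on which $\bar\Psi=\Psi^*$. Let $F$ be measurable with $|F|\leq\varrho^{\nu-2}$.

Apply Lemma \ref{model}, rescaled to $[-\tau,0)$, to the source $1_{N_2}F$. This gives $W'$ with $|W'|\leq C\varrho^{\nu-2}\min(\varrho^2,\tau)$. Its initial value is supported in $\{\varrho\leq C\sqrt\tau\}$. Since $\mathcal E$ is finite-dimensional, $|\nabla^jW'(-\tau)|\leq C_j\varrho^{\nu-j}$ for all $j$.

Next, modify $\bar\Psi$ inside $N_1$ to a positive form that is smooth on $X\times[-\tau_0,0]$. Solve the corresponding linear equation with source $1_{X\setminus N_2}F$ and zero data at $t=-\tau$. The solution satisfies $|W''|\leq C\tau$. On $N_3\setminus N_1$, the $L^p$ estimates on cylinders of radius $\sqrt\tau$ give $|\nabla W'|+|\nabla W''|\leq C\sqrt\tau$.

Set $\mathcal G_0F=\xi'W'+\xi''W''$. Here $\xi'$ equals $1$ on $N_2$ and is supported in $N_3$, while $\xi''$ equals $1$ outside $N_2$ and vanishes on $N_1$. Then $(\pt_t-\LL_{\bar\Psi})\mathcal G_0=1-\mathcal R$, where $\mathcal R$ consists of commutators with the cutoffs. It has norm $O(\sqrt\tau)$ on $\varrho^{\nu-2}L^\infty$. So $\mathcal G=\mathcal G_0(1-\mathcal R)^{-1}$ is a right inverse with $|\mathcal GF|\leq C\varrho^\nu$, and its initial value obeys the derivative bounds above. The local Schauder estimates up to the initial time, whose constants stay bounded on short time intervals, complete the proof.
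\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $E$ vanishes near $Z$ and at $t=0$, we have $\|E\|_{0,\nu-2}\leq C\tau^{3/4}$ on $[-\tau,0)$. Pointwise, $|\Lambda_\Phi\Phi'|\leq C|\Phi||\Phi'|/|\mu|$. Because $\beta<4$ and $\nu>2$, (\ref{size}) gives
\[
\|\Lambda_\Phi\Phi'\|_{0,\nu-2}\leq C\|\Phi\|_{0,\nu-2}\|\Phi'\|_{0,\nu-2}.
\]
For small $\tau$, the map $W\mapsto\mathcal G\big(E+B(\ddb W)\big)$ is therefore a contraction of a ball $\|W\|_{2,\nu}\leq C\tau^{3/4}$. Its fixed point solves
\[
\pt_tW=\LL_{\bar\Psi}W+B(\ddb W)+E.
\]
The linearization of this system is a small perturbation of $\pt_t-\LL_{\bar\Psi}$ with H\"older coefficients. Difference quotients and Schauder estimates show that $W$ is smooth for $-\tau<t<0$.

By (\ref{quad}) and (\ref{gauge}), the form $\Psi=\bar\Psi+\ddb W$ solves (\ref{flow}). It is closed and lies in $[\Psi_b]$. We have $\bar\Psi=(\det h)\,\eta^3/6\geq c\,\eta^3$ and $|\ddb W|\leq C\tau^{3/4}$, so $\frac12\bar\Psi\leq\Psi\leq2\bar\Psi$. By (\ref{size}), the tensor $h$ of $\Psi$ satisfies
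\[
\sup_X\det h\asymp|t|^{\beta-4}.
\]
Start the flow at $t=-\tau/2$. Solutions of (\ref{af}) are unique \cite[Theorem 1]{PPZ2}, so (\ref{det}) proves the theorem for $n=4$, in an arbitrary balanced class.

For $n=4+m$, take $\Psi_b=\chi^3/6$ with $\chi$ K\"ahler. Let $(X',\chi')$ be a flat abelian variety of dimension $m$, with constant tensor $h'$. On $X\times X'$ the tensor $h\oplus h'$ corresponds to $\Psi\wedge\mu'+\mu\wedge\Psi'$. Applying $B$ to this form gives $B(\Psi)\wedge\mu'$ plus closed forms, so it solves (\ref{flow}). Its class is a positive combination of $[\chi^3\chi'^m]$ and $[\chi^4\chi'^{m-1}]$, and hence equals $[(a\chi+b\chi')^{n-1}]$ for suitable $a,b>0$. The rate again follows from (\ref{det}).\qed

\section{Reverse Estimates on Threefolds}\label{s5}

Let $n=3$ and $\int_X\mu=1$. Put $\Psi=\frac12\|\Omega\|_\omega\omega^2$ and $D=\det h=\|\Omega\|_\omega^{-1}$. In the original time variable, both flows have the form
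\[
\pt_t\Psi=\pm\tfrac12\ddb\sigma.
\]
For (\ref{af}) the sign is $+$ and $\sigma=\omega=D\eta$. For (\ref{daf}) the sign is $-$ and $\sigma=\eta$. If $\chi$ is K\"ahler Ricci-flat, we write $\Psi_\chi=\frac12\chi^2$. Its tensor $h_\chi$ has constant determinant $D_\chi$.

\begin{lem}\label{virial}
If $\Psi_0\in[\Psi_\chi]$, then along either flow
\[
\int_0^t\!\!\int_X\sigma_s\wedge(\Psi_\chi+\Psi_t)\,ds=2\int_0^t\!\!\int_X\sigma_s\wedge\Psi_s\,ds+O(1),
\]
with an error bounded independently of $t$.
\end{lem}

\begin{proof}
Let $\Sigma_t=\int_0^t\sigma_s\,ds$, so that $\pm\frac12\ddb\Sigma_t=\Psi_t-\Psi_0$. Integration by parts gives
\[
\frac d{dt}\int_X\Sigma_t\wedge(\Psi_0+\Psi_t)=2\int_X\sigma_t\wedge\Psi_t.
\]
Write $\Psi_0-\Psi_\chi=\ddb\gamma$. Then $\int\Sigma_t\wedge(\Psi_0-\Psi_\chi)=\pm2\int\gamma\wedge(\Psi_t-\Psi_0)$. This is bounded, because $\Psi_t>0$ and $\int\chi\wedge\Psi_t$ is constant.
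\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(a)]
By hypothesis and (\ref{fp}), $D\asymp1$. The evolution equation of the dilaton in \cite[\S4]{FP} implies $\pt_t\log D\geq\frac12\Delta\log D$. Since $\Psi$ is closed, it follows that $\int\log D\,\mu$ increases to a limit $\log D_*$, and that
\[
\frac d{dt}\int_XD^{-1}\mu\leq-\frac12\int_XD^{-1}|\pt\log D|_\eta^2\,\mu.
\]
Hence $\int_0^\infty\!\int_X|\pt\log D|_\omega^2\,\mu\,dt<\infty$. Lemma \ref{virial} gives $\int_0^t\!\int_X\omega_s\wedge\chi^2\,ds\leq C(1+t)$. By the Cauchy-Schwarz inequality and the Poincar\'e inequality of $\chi$,
\[
\frac1t\int_0^t\|D_s-D_*\|_{L^1}\,ds\to0.
\]
Choose $t_j\to\infty$ with $D_{t_j}\to D_*$ in $L^1$. For a positive form $\Psi'$ with determinant $D'$, the arithmetic-geometric mean inequality gives $\omega_s\wedge\Psi'\geq3D_s^{2/3}D'^{1/3}\mu$, with equality when $\Psi'=\Psi_s$. Divide Lemma \ref{virial} by $t_j$ and pass to the limit. We obtain $3D_*^{2/3}D_\chi^{1/3}+3D_*\leq6D_*$, that is, $D_\chi\leq D_*$.

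The endomorphism $Q_t=h_\chi^{-1}h_t$ has $\int\tr Q_t\,\mu=3$ for cohomological reasons. Therefore
\[
\int_X\left(\tr Q_t-3-\log\det Q_t\right)\mu\to\log D_\chi-\log D_*\leq0.
\]
The integrand is at least $c\min(|Q_t-1|,|Q_t-1|^2)$. So $Q_t\to1$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(b)]
Let $L(t)=\int\log\|\Omega\|_{\omega_t}\,\mu=-\int\log D\,\mu$. Then $L'=-\int\eta\wedge\pt_t\Psi=\frac12\int\eta\wedge\ddb\eta$. Differentiating again and integrating by parts,
\[
L''=-2\int_X\pt_t\eta\wedge\pt_t\Psi=2\int_X\tr\big((h^{-1}\pt_th)^2\big)\,\mu\geq\frac23(L')^2.
\]
So $e^{-2L/3}$ is concave and positive on $[0,T)$. Hence $e^{-2L(t)/3}\geq(1-t/T)e^{-2L(0)/3}$, which is the estimate. The solutions on quotients of $SL(2,\mathbb C)$ in \cite[\S5.5]{FP} have $\|\Omega\|_{\omega_t}=c(T-t)^{-3/2}$, and so they give equality.

Now suppose $T=\infty$ and $\Psi_0\in[\Psi_\chi]$. By concavity, $L$ is nonincreasing. The inequality $\tr Q\geq3+\log\det Q$ gives, for $s\leq t$,
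\[
\int_X\eta_s\wedge\Psi_t\geq3+L(s)-L(t)\geq3,\qquad\int_X\eta_s\wedge\Psi_\chi\geq3+L(s)+\log D_\chi.
\]
The right side of Lemma \ref{virial} is $6t+O(1)$. Therefore $\lim_{t\to\infty}L(t)\leq-\log D_\chi$.

Write $\Psi_t=\frac12\alpha_t^2$, so that $\alpha^3=6D^{1/2}\mu$ and $\eta=D^{-1/2}\alpha$. Since $\alpha$ is balanced, $\pt\alpha$ is primitive and $\alpha\wedge\ddb\alpha=-i\pt\alpha\wedge\bpt\alpha\geq0$. Hence
\[
\frac d{dt}\int_X\alpha^3=-\frac32\int_XD^{-1/2}\,\alpha\wedge\ddb\alpha\leq0.
\]
By Jensen's inequality, $\int\alpha_0^3\geq\int\alpha_t^3\geq6e^{-L(t)/2}$. Letting $t\to\infty$ gives $\int\alpha_0^3\geq\int\chi^3$.

We conclude with a volume comparison as in \cite{FWW,FX}. By Yau's theorem there is a K\"ahler metric $\tilde\chi\in[\chi]$ with $\tilde\chi^3=c\,\alpha_0^3$, where $c=\int\chi^3/\int\alpha_0^3\leq1$. Then
\[
c\int_X\alpha_0^3=\int_X\tilde\chi\wedge\alpha_0^2\geq c^{1/3}\int_X\alpha_0^3.
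\]
So $c=1$, and equality in the arithmetic-geometric mean inequality gives $\alpha_0=\tilde\chi$. Thus $\omega_0$ is conformally K\"ahler. Conversely, conformally K\"ahler initial data admit a solution on $[0,\infty)$ by \cite[\S5.1]{FP}.
\end{proof}

\end{document}
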